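\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\square$\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{Entropy and Symmetry of Rhombus Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random tiling theory of quasicrystals, due to Elser and Henley, rests on the hypothesis that entropy is maximal at zero phason strain, that is, at the slope of the perfect quasicrystal.
For octagonal and Penrose rhombus tilings, no exact solution is known and the evidence for this hypothesis has been numerical.
We prove it at fixed composition: among all the phason strains which give the same proportions of tile shapes as the perfect octagonal, decagonal or dodecagonal tiling, zero strain maximizes the entropy.
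The same holds for the free entropy of any rotation-invariant finite-range interaction, at any temperature, and in this generality the composition does have to be fixed.
The entropy need not be concave in the strain, so that averaging over rotations is not enough.
The proof instead combines a gluing property of tilings with an inequality from the vectorial calculus of variations.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Why should matter adopt an eight-, ten- or twelvefold symmetry that no crystal can have?
Two answers have been competing since the 1980's, and both are usually phrased in terms of tilings.
The first one is energetic: local matching rules force the tiling to be quasiperiodic, as they do for the Penrose tilings \cite{debruijn}.
The second one, proposed by Elser \cite{elser} and developed by Henley \cite{henley}, is entropic: no rule is needed, because the tilings which follow the quasiperiodic one at large scale are the most numerous.\\

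To be more precise, a rhombus tiling lifts to a surface in a higher dimensional space, and the deviation of the mean slope of this surface from the symmetric slope is called the {\em phason strain}.
The {\em first random tiling hypothesis} states that the entropy, as a function of the strain, is maximal at zero.
It also underlies the work on flip dynamics.
The cooling process of \cite{aperiodic}, which led Bodini, Fernique, Rao and R\'emila to compare distances on tiling spaces \cite{distances}, starts from a random tiling that is taken to be a quasicrystal stabilized by entropy.\\

The hypothesis is a theorem for dimer tilings \cite{CKP}, whose symmetry is however crystallographic.
It is supported by Bethe ansatz computations for the square-triangle tilings and some of their relatives \cite{widom,kalugin,degier}.
For the two standard models, namely the tilings by a square and a $45^\circ$ rhombus and the tilings by the two Penrose rhombi, it is supported by simulations and transfer matrix computations \cite{STJ,TJ,LPW}.
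We are not aware of any proof for these models.\\

Symmetry alone does not settle the question.
Richard, H\"offe, Hermisson and Baake \cite{RHHB} used it to show that, in the grand-canonical ensemble, rotated copies of a tile have the same {\em average} density.
As they point out, passing to typical tilings requires the additional assumption that typical and average densities agree.
Their statement would indeed remain true if the entropy were maximal only on an orbit of strained states, with the symmetric slope exponentially unlikely.
For dimers this is excluded by the concavity of the entropy.
With four or more edge directions, two regions of different slopes usually cannot be glued along an interface, and concavity can fail.\\

The main result of this paper is that the hypothesis nevertheless holds, for octagonal, decagonal and dodecagonal rhombus tilings, when the proportions of the tile shapes are those of the perfect tiling.
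Physically, this amounts to fixing the composition of the alloy.
The result covers all symmetric finite-range interactions at all temperatures, for example a penalty for each vertex whose neighborhood does not occur in Penrose tilings.
Sections~\ref{sec:tilings} and \ref{sec:entropy} define slopes, entropy and composition.
Theorem~\ref{th:main} is then stated and proved in Section~\ref{sec:comparison}, together with its consequences for periodic tilings and for a free composition.\\

Three ideas are borrowed.
We glue patches with the theorem of Leclerc and Zelevinsky on strongly separated sets \cite{LZ}.
We arrange them in laminates, which is the classical way to obtain rank-one convexity \cite{morrey} (see \cite{KL} for free energies of $\R^m$-valued fields).
Finally, we replace averaging by an inequality on homogeneous rank-one convex functions that we take from Kirchheim and Kristensen \cite{KK}.
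These tools suffice because, in the three models considered, fixing the composition forces the strain to have rank at most one.\\

Let us also say what is not proved.
We do not show that the maximum is unique, nor that it is quadratic (the second random tiling hypothesis).
For a free composition we only obtain an alternative, and we say nothing on icosahedral tilings or on the speed of flip dynamics.

\section{Rhombus tilings and slopes}
\label{sec:tilings}

Fix $n\geq 3$ and set $v_j=(\cos\frac{j\pi}{n},\sin\frac{j\pi}{n})$ for $j\in\Z$.
For $1\leq i<j\leq n$, an {\em $ij$-tile} is a translate of the rhombus spanned by $v_i$ and $v_j$.
We consider the edge-to-edge tilings of the plane by these tiles.
Define $p:\R^n\to\R^2$ by $p(x)=\sum_{j=1}^n x_jv_j$.
We use the sup norm $\|\cdot\|$ on $\R^n$ and the Euclidean norm $|\cdot|$ on $\R^2$.\\

A {\em surface} is a union of closed unit squares of the lattice $\Z^n$, its {\em faces}, that $p$ maps bijectively onto the plane.
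A surface projects onto a tiling.
Conversely, a tiling with a vertex at the origin lifts to a surface, by replacing each edge $v_j$ by the $j$-th basis vector $e_j$.
We thus work with surfaces, and we write $S(z)$ for the point of $S$ above $z\in\R^2$.
The map $z\mapsto S(z)$ is Lipschitz, with a constant which depends only on $n$.

\begin{definition}
A {\em slope} is a linear map $G:\R^2\to\R^n$ such that $pG$ is the identity.
Let $g_1,\ldots,g_n\in\R^2$ be its rows and $G_{ij}=\det(g_i,g_j)$.
The slope is {\em admissible} if $G_{ij}\geq 0$ for all $i<j$, and {\em full} if these inequalities are all strict.
\end{definition}

The minor $G_{ij}$ is the number of $ij$-tiles per unit area.
Indeed, the form $dx_i\wedge dx_j$ has integral $1$ on the faces above $ij$-tiles and $0$ on the other faces.
By Stokes' formula, a surface which stays within $\varepsilon L$ of $G$ above $[0,L]^2$ thus has there $G_{ij}L^2+O(\varepsilon L^2+L)$ such tiles.\\

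The {\em symmetric slope} $G_0$ has rows $\frac{2}{n}v_j$.
It is full.
It is the slope of the Ammann--Beenker tilings for $n=4$ and of the Penrose tilings for $n=5$.\\

For $n=4$, $5$ and $6$, let respectively $m=3$, $3$ and $5$, and set $w_j=v_{mj}$.
The {\em phason coordinate} of $x\in\R^n$ is $\sum_j x_jw_j\in\R^2$.
Summing geometric series gives, for any $d\in\Z$,
\begin{equation}\label{eq:orth}
\sum_{j=1}^n v_jv_j^T=\sum_{j=1}^n w_jw_j^T=\frac n2\,\mathrm{Id},
\qquad
\sum_{j=1}^n v_jw_{j+d}^T=0.
\end{equation}

\begin{definition}
For $n\in\{4,5,6\}$, a {\em phason strain} is a real $2\times 2$ matrix $E$.
Its slope $G_E$ has rows $g_j=\frac2n(v_j+E^Tw_j)$.
We call $E$ admissible if $G_E$ is.
\end{definition}

By (\ref{eq:orth}), $G_E$ is a slope and the phason coordinate of $G_Ez$ is $Ez$.
For $n=4$, every slope is of this form.
For $n=5$, one gets exactly the slopes whose image lies in the hyperplane
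\begin{equation}\label{eq:index}
x_1-x_2+x_3-x_4+x_5=0,
\end{equation}
that is, those along which de Bruijn's index of vertices has no linear drift.
For $n=6$, two such indices have no drift.

\section{Entropy and composition}
\label{sec:entropy}

An {\em interaction} assigns a real number $\Phi(S,x)$ to each vertex $x$ of each surface $S$.
We require that it depends only on the pattern of tiles which meet the disc of some fixed radius $r$ around $p(x)$, and that it is invariant under translations and under the rotation of angle $\pi/n$.
The inverse temperature is included in $\Phi$.
Uniformly random tilings correspond to $\Phi=0$.\\

For a compact $X\subset\R^2$, an {\em $X$-patch} $P$ is the set of those faces of some surface $S$ whose projections meet $X$.
Its energy $H(P)$ is the sum of $\Phi(S,x)$ over the vertices $x$ whose disc is contained in $X$.
We say that $P$ is {\em within $h$ of $G$} if $\|S(z)-Gz\|\leq h$ for all $z\in X$.
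We denote by $Z(X,G,h)$ the sum of $e^{-H(P)}$ over these patches.

\begin{definition}
The {\em entropy} of a slope $G$ is
$$
\sigma(G)=\inf_{\varepsilon>0}\ \limsup_{L\to\infty}\ \frac{1}{L^2}\log Z([0,L]^2,G,\varepsilon L).
$$
\end{definition}

When $\Phi\neq 0$ this is a free entropy, that is, minus the free energy per unit area.
Periodic boundary conditions, which are commonly used in simulations, give the same value at every full slope (Lemma~\ref{lem:periodic}).
The function $\sigma$ is upper semicontinuous, since a patch within $\varepsilon L$ of a slope close enough to $G$ is within $2\varepsilon L$ of $G$.\\

We shall repeatedly use two crude bounds.
Let $A(X)$ be the area of the $2$-neighborhood of $X$.
First, there are $O(A(X))$ vertices above $X$, so that they contribute $O(A(X))$ to the energy.
Second, if $Y\supset X\neq\emptyset$ is connected, then an $X$-patch extends in at most $e^{O(A(Y\setminus X))}$ ways to a $Y$-patch, as one sees by revealing the faces around one vertex at a time.
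In particular, $\sigma$ is bounded from above.

\begin{definition}
The {\em composition} of an admissible slope is the list of the proportions of its tile shapes, regardless of their orientations.
It is {\em ideal} if it is the composition of $G_0$.
\end{definition}

The ideal composition has $\sqrt2$ rhombi per square for $n=4$, and $\varphi=\frac{1+\sqrt5}{2}$ thick rhombi per thin one for $n=5$.
The following computation is classical (see, {\em e.g.}, \cite{henley}).

\begin{lemma}\label{lem:det}
For $n\in\{4,5,6\}$, an admissible phason strain $E$ has the ideal composition if and only if $\det E=0$.
Its total number of tiles per unit area is an increasing affine function of $\det E$.
\end{lemma}

\begin{proof}
The formula for $g_j$ makes sense for all $j\in\Z$, and $g_{j+n}=-g_j$ because $m$ is odd.
For $1\leq d<n/2$, the density of the tiles with an angle $d\pi/n$ is thus
$$
\sum_{j=1}^n\det(g_j,g_{j+d})=\frac4n\left(\sin\frac{d\pi}{n}+\Delta\sin\frac{md\pi}{n}\right),
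\qquad \Delta=\det E,
$$
where the terms linear in $E$ vanish by (\ref{eq:orth}).
For $d=n/2$, the density is half of this sum.
For $n=4$, we get $(1+\Delta)/\sqrt2$ rhombi and $(1-\Delta)/2$ squares.
For $n=5$, we get thin and thick rhombi with densities $1+\varphi\Delta$ and $\varphi-\Delta$, both multiplied by $\frac45\sin\frac\pi5$.
For $n=6$, we get $(1+\Delta)/3$, $(1-\Delta)/\sqrt3$ and $(1+\Delta)/3$.
Both claims follow.
\end{proof}

\section{Entropy comparison}
\label{sec:comparison}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $n\in\{4,5,6\}$ and let $\Phi$ be any interaction.
Every admissible phason strain $E$ with the ideal composition satisfies
$$
\sigma(G_E)\leq\sigma(G_0).
$$
Moreover, $t\mapsto\sigma(G_{tE})$ is concave and non-increasing on $[0,1]$.
\end{theorem}

The second assertion means that a strain can be released continuously, at constant composition, without any barrier in the bulk free energy.
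By Lemma~\ref{lem:det}, the map $G_E-G_0$ has rank at most one.
Theorem~\ref{th:main} is therefore a consequence of the following statement, which holds for any number of edge directions and allows the indices to drift.

\begin{theorem}\label{th:rank}
Let $n\geq 3$ and let $\Phi$ be any interaction.
If $G$ is admissible and $G-G_0$ has rank at most one, then $t\mapsto\sigma((1-t)G_0+tG)$ is concave and non-increasing on $[0,1]$.
\end{theorem}

The next three subsections prove Theorem~\ref{th:rank}, and the last two draw its consequences.

\subsection{Gluing}

We determine here when patches can be completed into a common surface.
Let $\mathcal{B}$ be the cone of the vectors $d\in\R^n$ such that, for some $i<j<k$, the numbers $d_i$, $-d_j$, $d_k$ are all positive or all negative.
Two points of $\R^n$ are {\em compatible} if their difference is not in $\mathcal{B}$.

\begin{lemma}\label{lem:compatible}
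Any two points of a surface $S$ are compatible.
If $S$ contains the four corners of a unit square of $\Z^n$, then this square is a face of $S$.
\end{lemma}

\begin{proof}
Assume that $x,y\in S$ and $d=x-y\in\mathcal{B}$.
For $i<j<k$, the vectors $v_i$, $-v_j$, $v_k$ positively span the plane.
Hence there are $c_1,\ldots,c_n>0$ such that $\sum_j c_jd_jv_j=0$.
Consider the map $z\mapsto\sum_j c_jS(z)_jv_j$.
It sends each tile affinely onto a parallelogram, and it preserves the direction of each edge.
It is thus a local homeomorphism, which shrinks the length of paths by at most a constant factor.
Such a map is a covering of the plane, hence it is injective.
But it takes the same value at the distinct points $p(x)$ and $p(y)$, a contradiction.\\

Now let $q$ be a point of the square and $q'=S(p(q))$.
If $d$ is nonzero and not in $\mathcal{B}$, then the nonzero vectors $d_jv_j$ lie in an open half-plane, so that $p(d)\neq0$.
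Hence, if $q\neq q'$, then $q-q'\in\mathcal{B}$.
In each coordinate where $q$ and $q'$ differ, round the larger one up and the smaller one down, and round the other coordinates arbitrarily.
This yields a corner of the square and a vertex of $S$ which are not compatible, contradicting the first assertion.
\end{proof}

Two subsets $I$ and $J$ of $\{1,\ldots,N\}$ are {\em strongly separated} if one of $I\setminus J$ and $J\setminus I$ lies entirely before the other.
The vertices of a rhombus tiling of the $2N$-gon generated by $N$ vectors, numbered in angular order, are naturally labelled by such subsets.
Leclerc and Zelevinsky \cite{LZ} proved that every inclusion-maximal family of pairwise strongly separated subsets is the set of vertices of such a tiling, two subsets being joined by an edge when they differ by one element (see \cite[Theorem~2.1]{DKK} for this formulation).

\begin{lemma}\label{lem:extension}
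Any nonempty set of pairwise compatible points of $\Z^n$ is contained in a surface.
\end{lemma}

\begin{proof}
Consider first a subset of a box $\{0,\ldots,a\}^n$.
Add to it all the points $(a,\ldots,a,s,0,\ldots,0)$ and $(0,\ldots,0,s,a,\ldots,a)$ with $0\leq s\leq a$.
They are compatible with every point of the box, and they form two lattice paths.
Split $\{1,\ldots,na\}$ into $n$ consecutive blocks of size $a$, and encode a point $x$ by the subset made of the first $x_j$ elements of the $j$-th block, for each $j$.
Compatible points give strongly separated subsets.
Our subsets are therefore vertices of a tiling of the $2na$-gon, in which the two paths are edge paths.\\

The first path adds the elements in increasing order.
The second one reverses the order of the blocks, but not the order within a block.
Since there is exactly one tile for each pair of elements, the tiles between the two paths correspond to the pairs of elements of different blocks.
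Replacing all the generators of the $j$-th block by $v_j$ turns these tiles into a tiling of the zonotope $p([0,a]^n)$, whose lift contains the given points.\\

In the general case, apply this to the points which lie in $\{-a,\ldots,a\}^n$, and let $a$ tend to infinity.
The zonotopes exhaust the plane, and the lifts are uniformly Lipschitz and share a point.
A diagonal extraction yields the surface.
\end{proof}

\begin{lemma}\label{lem:cone}
For any compact set of full slopes, there is $c>0$ such that $\mathrm{dist}(Gz,\mathcal{B})\geq c|z|$ for all $G$ in this set and all $z\in\R^2$.
\end{lemma}

\begin{proof}
For $i<j<k$, one has $G_{jk}g_i-G_{ik}g_j+G_{ij}g_k=0$.
If $(Gz)_i$, $-(Gz)_j$ and $(Gz)_k$ are all non-negative or all non-positive, then they are all zero, and $z=0$.
Hence $Gz$ is not in the closure of $\mathcal{B}$ when $|z|=1$.
We conclude by compactness and homogeneity.
\end{proof}

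The three previous lemmas show that patches close to a full slope can be glued as soon as the gaps between them are large compared to their deviations.
For instance, if $G$ is full, the integer points nearest to the images by $G$ of the points of a sparse enough grid belong to a surface.
This surface stays at bounded distance from $G$, so that $\sigma$ is bounded from below on full slopes.

\subsection{Laminates}

We prove here that $\sigma$ is concave in rank-one directions.
We first need to replace squares by rectangles of any shape and orientation.
The area of a rectangle $R$ is denoted by $|R|$.

\begin{lemma}\label{lem:shape}
For any slope $G$, any rectangle $R$ with a corner at the origin and any $\varepsilon>0$,
$$
\sigma(G)\leq\limsup_{\ell\to\infty}\frac{1}{|\ell R|}\log Z(\ell R,G,\varepsilon\ell).
$$
\end{lemma}

\begin{proof}
We may assume that $\sigma(G)>-\infty$.
Fix a small $\lambda>0$ and set $\ell=\lambda L$.
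Take a grid whose cells are parallel to $\ell R$, with sides shorter by a large constant.
For each point $z$ of this grid, let $x\in\Z^n$ be nearest to $Gz$.
Then $p(x)-z$ and $x-Gp(x)$ are bounded, so that the rectangles $\ell R+p(x)$ cover the plane, with overlaps of bounded width.
The $N$ rectangles contained in $[0,L]^2$ cover this square up to a boundary layer of width $O(\ell)$, and $N|\ell R|=(1+O(\lambda)+o(1))L^2$.\\

Consider a $[0,L]^2$-patch within $\varepsilon\lambda L/2$ of $G$.
For $L$ large, its restriction to any of these $N$ rectangles, translated by $-x$, is an $\ell R$-patch within $\varepsilon\ell$ of $G$.
The crude bounds of Section~\ref{sec:entropy} thus give
$$
\log Z([0,L]^2,G,\varepsilon\lambda L/2)\leq N\log Z(\ell R,G,\varepsilon\ell)+O(\lambda L^2)+o(L^2).
$$
When it is finite, the logarithm on the right is $O(\ell^2)$.
Divide by $L^2$, let $L$ tend to infinity, and then let $\lambda$ tend to zero.
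\end{proof}

\begin{lemma}\label{lem:laminate}
Let $A$ be a full slope and $B$ an admissible slope such that $B-A$ has rank one.
For $0<t<1$, the slope $C_t=(1-t)A+tB$ is full and
$$
\sigma(C_t)\geq(1-t)\sigma(A)+t\sigma(B).
$$
\end{lemma}

\begin{proof}
Minors are affine along rank-one lines, so that $C_\theta$ is full for $0\leq\theta<1$.
We may assume that $\sigma(B)>-\infty$.
Choose orthonormal coordinates $z=(u,s)$ in which $Bz=Az+sa$, with $a\in\R^n$.
Call {\em $B$-strips} the strips $j\leq s\leq j+t$ and {\em $A$-strips} the strips $j+t\leq s\leq j+1$, where $j\in\Z$.
Let $f$ be the continuous function which vanishes at $0$ and has derivative $1$ on $B$-strips and $0$ on $A$-strips, and set
$$
F(z)=Az+f(s)a.
$$
The map $F$ has slope $A$ on $A$-strips and $B$ on $B$-strips, and $F-C_t$ is bounded.
Moreover,
\begin{equation}\label{eq:chord}
F(z)-F(z')=C_\theta(z-z'),
\end{equation}
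where $\theta$ is the proportion of the interval between $s$ and $s'$ which is covered by $B$-strips (take $\theta=0$ if $s=s'$).\\

We first place the pieces.
By Lemma~\ref{lem:cone}, there is $D$ such that $\mathrm{dist}(Az,\mathcal{B})\geq\|a\|+1$ whenever $|z|\geq D$.
Fix $0<\delta<(1-t)/2$ and let $R=[0,D/\delta]\times[0,t]$.
In each $B$-strip, put a periodic row of translates of $R$, separated by gaps of length $D$.
From each $A$-strip, keep only its {\em core}, made of the points at distance at least $\delta$ from the $B$-strips.\\

Let $z$ and $z'$ belong to the union of these rectangles and cores.
If they are in two different rectangles of the same $B$-strip, then $F(z)-F(z')$ is within $\|a\|$ of $A(z-z')$, whence
\begin{equation}\label{eq:same}
\mathrm{dist}(F(z)-F(z'),\mathcal{B})\geq 1.
\end{equation}
If they are not in the same $B$-strip, then $\theta\leq 1-\delta/2$ in (\ref{eq:chord}).
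Indeed, $\theta=0$ if they are in the same core.
Otherwise the $A$-strips cover a length at least $\delta$ of the interval between $s$ and $s'$, and at least a proportion $(1-t)/2$ of it when $|s-s'|>2$.
Lemma~\ref{lem:cone} then gives $c>0$, which depends on $\delta$, such that
\begin{equation}\label{eq:other}
\mathrm{dist}(F(z)-F(z'),\mathcal{B})\geq c|z-z'|.
\end{equation}

We now choose the scales.
Let $\varepsilon=\frac13\min(\delta,c\delta)$.
By Lemma~\ref{lem:shape}, there are arbitrarily large $k$ and $\ell$ such that
\begin{align*}
\log Z([0,k]^2,A,\varepsilon k)&\geq(\sigma(A)-\delta)\,k^2,\\
\log Z(\ell R,B,\varepsilon\ell)&\geq(\sigma(B)-\delta)\,|\ell R|.
\end{align*}
Fix such a $k>4/\varepsilon$, and then such an $\ell>k/\delta$.
Dilate the whole picture by $\ell$, replacing $F$ by $F_\ell(z)=\ell F(z/\ell)$.
Fill each dilated core with a grid of $k\times k$ squares separated by gaps of width $\delta k$.
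The {\em pieces} are these squares and the dilated rectangles.
They cover respectively proportions $1-t-O(\delta)$ and $t-O(\delta)$ of the plane.\\

For each square, choose any $[0,k]^2$-patch within $\varepsilon k$ of $A$.
For each rectangle, choose any $\ell R$-patch within $\varepsilon\ell$ of $B$.
Translate each patch by an integer point nearest to the value of $F_\ell$ at the corresponding corner of its piece.
Every vertex of a translated patch is then within $\varepsilon k+2$, respectively $\varepsilon\ell+2$, of the value of $F_\ell$ at some point of its piece.\\

All these vertices are pairwise compatible.
Within a patch, this is Lemma~\ref{lem:compatible}.
For two different squares, it follows from (\ref{eq:other}), since $c\delta k>2\varepsilon k+4$.
For a rectangle and any other piece, it follows from (\ref{eq:same}) or (\ref{eq:other}), since $\min(1,c\delta)\ell>2\varepsilon\ell+4$.
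By Lemmas~\ref{lem:extension} and \ref{lem:compatible}, some surface contains all the translated patches.
As surfaces are Lipschitz, it stays at a bounded distance from $C_t$, with a bound which does not depend on the choices.\\

Each translated patch lies above its piece, up to a shift of length at most $n$.
Different choices for the shifted pieces contained in a large square of side $L$ thus give different patches above this square.
The energy of such a patch is the sum of the energies of the chosen patches, up to $O(\delta L^2)+o(L^2)$.
Summing over the choices, we get
$$
\sigma(C_t)\geq(1-t)\sigma(A)+t\sigma(B)-O(\delta),
$$
where the implied constant does not depend on $\delta$.
Let $\delta$ tend to zero.
\end{proof}

This lemma yields the concavity claimed in Theorem~\ref{th:rank}.
It remains to show that the right derivative at $t=0$ is not positive.

\subsection{Rotations}

We use here the symmetry of the model.
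Let $\rho$ be the rotation of angle $\pi/n$, and let $U$ be the linear map defined by $Ue_j=e_{j+1}$ for $j<n$ and $Ue_n=-e_1$.
Since $pU=\rho p$, the map $U$ sends surfaces to surfaces and rotates the corresponding tilings.
For a linear map $X:\R^2\to\R^n$, set $\tau X=UX\rho^{-1}$.
The operator $\tau$ preserves the rank, fixes $G_0$, and $\tau^{2n}$ is the identity.
Let $W$ be the space of the maps $X$ such that $pX=0$, so that the slopes form the affine space $G_0+W$.

\begin{lemma}\label{lem:orbit}
One has $\sigma(\tau G)=\sigma(G)$ for any slope $G$, and $\sum_{q=1}^{2n}\tau^qX=0$ for any $X\in W$.
\end{lemma}

\begin{proof}
The invariance of $\Phi$ gives $Z(\rho^{-1}[0,L]^2,G,h)=Z([0,L]^2,\tau G,h)$.
Lemma~\ref{lem:shape} then yields $\sigma(G)\leq\sigma(\tau G)$, and equality holds because $\tau$ has finite order.
The sum $Y$ of the orbit of $X$ is fixed by $\tau$, so that its rows satisfy $y_{j+1}=\rho y_j$.
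Hence $y_j=Qv_j$, where $Q$ is a multiple of a rotation.
Then $0=pY=\sum_j v_jy_j^T=\frac n2Q^T$, and $Y=0$.
\end{proof}

If $\sigma$ were differentiable at $G_0$, this lemma would show that its differential vanishes.
But differentiability is not known, and the differences $\tau^qX-\tau^{q'}X$ generally have rank two, so that we cannot average along the orbit either.
The first paragraph of the next proof, which gets around this, follows Kirchheim and Kristensen \cite{KK}.

\begin{lemma}\label{lem:derivative}
If $X\in W$ has rank one, then the right derivative at $0$ of $t\mapsto\sigma(G_0+tX)$ is at most $0$.
\end{lemma}

\begin{proof}
The slopes near $G_0$ are full.
The function $\sigma$ is thus bounded there and, by Lemma~\ref{lem:laminate}, concave in rank-one directions.
Since $W$ has a basis made of rank-one maps, $\sigma$ is Lipschitz on a neighborhood of $G_0$.
For $Y\in W$, set
$$
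\psi(Y)=\liminf_{t\to0^+}\frac{\sigma(G_0+tY)-\sigma(G_0)}{t}.
$$
The function $\psi$ is finite, Lipschitz and positively homogeneous.
As a lower limit of concave functions, it is concave along each rank-one line.
If $Y'\in W$ has rank one and $s\geq1$, we therefore have
$$
\psi(Y+Y')-\psi(Y)\geq\frac{\psi(Y+sY')-\psi(Y)}{s}=\psi\Big(Y'+\frac{Y}{s}\Big)-\frac{\psi(Y)}{s}.
$$
Letting $s$ tend to infinity gives $\psi(Y+Y')\geq\psi(Y)+\psi(Y')$, whatever the rank of $Y$.\\

We can thus add the rank-one maps $\tau^qX$ one at a time.
By Lemma~\ref{lem:orbit},
$$
0=\psi\Big(\sum_{q=1}^{2n}\tau^qX\Big)\geq\sum_{q=1}^{2n}\psi(\tau^qX)=2n\,\psi(X).
$$
Finally, $\psi(X)$ is the right derivative in the statement, which exists by concavity.
\end{proof}

Lemmas~\ref{lem:laminate} and \ref{lem:derivative} prove Theorem~\ref{th:rank}, hence Theorem~\ref{th:main}.

\subsection{Periodic tilings}

We translate here Theorem~\ref{th:main} into a statement on tilings of tori, in which no closeness to a plane is assumed.
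A {\em period lattice} is a rank two subgroup $\Lambda$ of $\Z^n$ such that $p(\Lambda)$ is a lattice of the plane.
Let $|\Lambda|$ be the area of $\R^2/p(\Lambda)$, and let $G_\Lambda$ be the slope whose image contains $\Lambda$.
A $\Lambda$-invariant surface has exactly $(G_\Lambda)_{ij}|\Lambda|$ $ij$-tiles per period, and its energy $H$ is the sum of $\Phi$ over its vertices modulo $\Lambda$.
Let $Z(\Lambda)$ be the sum of $e^{-H}$ over these surfaces, counted up to translation.
We write $\Lambda_q\to\infty$ if the length of the shortest nonzero vector of $p(\Lambda_q)$ tends to infinity.

\begin{lemma}\label{lem:periodic}
If $\Lambda_q\to\infty$ and $G_{\Lambda_q}\to G$, then $\limsup_q|\Lambda_q|^{-1}\log Z(\Lambda_q)\leq\sigma(G)$.
If $G$ is full, then the limit exists and equals $\sigma(G)$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_q$, and let $\Pi$ be the parallelogram spanned by a reduced basis of $p(\Lambda)$.
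Its perimeter is $o(|\Lambda|)$.
Translate each $\Lambda$-invariant surface so that it contains the origin, and sort these surfaces according to their $\partial\Pi$-patch.
There are $e^{o(|\Lambda|)}$ classes, so that one of them has weight at least $Z(\Lambda)e^{-o(|\Lambda|)}$.
Its members coincide above $\partial\Pi+p(\Lambda)$.
Using any one of them above each translate of $\Pi$, independently, thus gives a surface at bounded distance from $G_\Lambda$.
The energies add up, with an error $o(|\Lambda|)$ per translate.
Hence $|\Lambda|^{-1}\log Z(\Lambda)\leq\sigma(G_\Lambda)+o(1)$, and the first claim follows by upper semicontinuity.\\

Assume now that $G$ is full.
For $q$ large, so is $G_\Lambda$, and Lemma~\ref{lem:cone} holds with a constant $c$ independent of $q$.
The multigrid construction \cite{debruijn,GR} provides a $\Lambda$-invariant surface $S$ at uniformly bounded distance from $G_\Lambda$: its vertices are the points $\lfloor G_\Lambda z+\gamma\rfloor$, $z\in\R^2$, for a generic $\gamma\in[0,1]^n$.
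Given $\delta>0$, let $\varepsilon=\frac15c\delta$ and fix a large $k$ such that $\log Z([0,k]^2,G,\varepsilon k)\geq(\sigma(G)-\delta)k^2$.
For $q$ large, the patches counted here are within $2\varepsilon k$ of $G_\Lambda$.\\

Fill $\Pi$ with $k\times k$ squares, at distance at least $\delta k$ from each other and from $\partial\Pi$.
Choose such a patch for each square, and translate it along $G_\Lambda$ as in Lemma~\ref{lem:laminate}.
Since $c\delta k-4\varepsilon k$ is large, the vertices of these patches and of the $\partial\Pi$-patch of $S$ are pairwise compatible.
Complete them into a surface, and repeat periodically its part above $\Pi$.
The surfaces so obtained are distinct and share a vertex, so that each translation class occurs $O(|\Lambda|)$ times.
This gives $\liminf_q|\Lambda_q|^{-1}\log Z(\Lambda_q)\geq\sigma(G)-O(\delta)$, and $\delta$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor:periodic}
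Let $n=4$, and let $\Lambda_q\to\infty$ be period lattices of tilings whose number of rhombi per square tends to $\sqrt2$.
Then
$$
\limsup_{q\to\infty}\frac{\log Z(\Lambda_q)}{|\Lambda_q|}\leq\sigma(G_0),
$$
with equality for the approximants of the Ammann--Beenker slope, that is, when $G_{\Lambda_q}\to G_0$.
The same holds for $n=5$ and the Penrose slope, for lattices contained in the hyperplane (\ref{eq:index}) whose number of thick rhombi per thin one tends to $\varphi$.
\end{corollary}

\begin{proof}
The slopes $G_{\Lambda_q}$ are admissible, and they are bounded because surfaces are uniformly Lipschitz.
Each of their limit points is the slope of an admissible phason strain with the ideal composition.
Apply Lemma~\ref{lem:periodic} and Theorem~\ref{th:main}.
\end{proof}

\subsection{Free composition}

We finally let the composition vary, with $n\in\{4,5,6\}$.
Vertices and tiles have the same density.
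By Lemma~\ref{lem:det}, adding a constant to $\Phi$ (a chemical potential) thus replaces $\sigma(G_E)$, up to an additive constant, by
$$
\sigma_\mu(E)=\sigma(G_E)+\mu\det E,
$$
where $\mu$ can be any real number.
There are full slopes $G_E$ with either sign of $\det E$, and $\sigma$ is bounded from above.
For $|\mu|$ large, every maximizer of $\sigma_\mu$ therefore satisfies $\mu\det E>0$.
The assumption on the composition hence cannot be removed from Theorem~\ref{th:main}, and the most one can hope for a general interaction is that zero strain is optimal for a suitable $\mu$.
The only possible obstruction is a jump of the density.

\begin{corollary}\label{cor:free}
For any interaction, there is $\mu$ such that at least one of the following holds:
\begin{enumerate}
\item zero strain maximizes $\sigma_\mu$ among all the admissible phason strains;
\item $\sigma_\mu$ has two maximizers whose tile densities lie strictly on either side of the ideal one.
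\end{enumerate}
\end{corollary}

\begin{proof}
The function $\sigma_\mu$ is upper semicontinuous and equals $-\infty$ outside a bounded set which does not depend on $\mu$, so that it has maximizers.
Let $I_+$ (resp.\ $I_-$) be the set of the $\mu$ for which some maximizer has a non-negative (resp.\ non-positive) determinant.
These two sets cover $\R$, they are nonempty by the above remark, and they are closed by semicontinuity.
They thus have a common point $\mu$.
If some maximizer of $\sigma_\mu$ has determinant zero, then the first case holds by Theorem~\ref{th:main}.
Otherwise the second case holds by Lemma~\ref{lem:det}.
\end{proof}

For uniformly random octagonal and Penrose tilings, the first case is expected to hold with $\mu=0$.
This remains open.

\end{document}
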